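\documentclass[a4paper,fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{The number of nonlinear differential equations solved by
polynomials in the logistic function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Equations $L(d/dz)\,y=F[y]$ of arbitrary order are studied, where the
nonlinear part $F$ is given and the linear part $L$ is free. We count the
pairs $(L,y)$ in which $y$ is a normalized polynomial of degree $p$ in the
logistic function. Let $F[y]$ have poles of order $M$, let $M-1$ be prime
and let $F$ have good reduction at this prime. Then there are exactly
$\binom{M-1}{p-1}$ pairs, and they are labelled by subsets of a finite
field. The case $F=y^2$, $\deg L=n$ contains the Burgers, Korteweg--de Vries
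and Kuramoto--Sivashinsky equations. For this case we prove that the number
of isolated pairs is $4^{n-O(n^{0.525})}$ for all $n$, and that the total
number with multiplicities is $\binom{2n-1}{n-1}$ for a positive proportion
of $n$. The meromorphic solutions are enumerated for infinitely many orders.
\end{abstract}

\section{Introduction}

We consider the logistic function and its Riccati equation,
\begin{equation}
Q(z)=\frac{1}{1+e^{-z}},\qquad DQ=Q-Q^2,\qquad D=\frac{d}{dz}.
\label{Ric}
\end{equation}
Kudryashov and Chmykhov \cite{KC} compiled a list of standard equations
satisfied by $Q$, which includes sixty equations of the third order. They
found traveling waves by matching a given equation with an entry of the list.
When the poles of a wave have order $p$, the function $Q$ has to be replaced
by a polynomial of degree $p$ in $Q$ \cite{K12,K13}. The corresponding list
is then defined by a nonlinear algebraic system, and it is not evident how
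long the list is or whether it is finite.

Such systems have been solved for particular orders. The waves of the
Kuramoto--Sivashinsky equation were found in \cite{KT,K88}. Eremenko \cite{E}
proved that this equation has no meromorphic waves besides the known ones.
Six of them are simply periodic \cite[Table 2]{CMNW}. Equations of orders
five, six and seven were treated in \cite{RSK}, and computer algebra
algorithms for an individual equation are given in \cite{B}. Qiang, Alexander
and de Sterke \cite{QAS} developed a systematic construction of solitons made
of powers of the hyperbolic secant for cubic nonlinearity and dispersion of
high order. The results of \cite{E,DK} give the possible form of meromorphic
solutions in any order, but do not tell how many equations have such
solutions. We know of no earlier enumeration for unbounded order.

Our purpose is to obtain this enumeration. Sections 2 and 3 deal with a
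general nonlinear part and give the exact length of the list when a certain
integer is prime (Theorem \ref{T1}). Sections 4 and 5 deal with quadratic
nonlinearity without this restriction (Theorems \ref{T2} and \ref{T3}).
Section 6 extends the enumeration of meromorphic Kuramoto--Sivashinsky waves
to infinitely many orders (Theorem \ref{T4}). All coefficients may be complex.

Two of our tools are borrowed. Writing a function as a linear operator applied
to $Q$ is Hermite's decomposition, as used in \cite{DK,CMNW}. Excluding
solutions of a homogeneous system by reduction modulo a prime was done for the
Casas-Alvero conjecture in \cite{GLSW,CLO}.

\section{Standard equations of arbitrary order with solutions polynomial in
the logistic function}

Let $F[y]$ be a polynomial in $y,y_z,y_{zz},\ldots$ with constant
coefficients, all of whose terms have degree at least two. Fix $p\ge1$. We
call $(L,y)$ a \emph{standard pair} if $L$ is a polynomial and
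\begin{equation}
L(D)\,y=F[y],\qquad y=Q^p+c_1Q^{p-1}+\dots+c_{p-1}Q.
\label{pair}
\end{equation}
As in \cite{KC}, the amplitude and the wave number have been moved into the
coefficients of the equation.

From \eqref{Ric} we have $Q^{j+1}=(1-D/j)\,Q^j$. Hence
\begin{equation}
Q^{j+1}=\frac{(-1)^j}{j!}\,\psi_j(D)\,Q,\qquad
\psi_j(k)=(k-1)(k-2)\cdots(k-j).
\label{psi}
\end{equation}
So every polynomial in $Q$ without constant term equals $A(D)Q$ for exactly
one polynomial $A$. This settles the case $p=1$: each $F$ has exactly one $L$,
and it is found by applying \eqref{psi} to $F[Q]$. For instance, $F=-6y_z^2$
gives $L=k^3-k$, which is the equation $Q_{zzz}=Q_z-6Q_z^2$ of \cite{KC}.

Now let $p$ be arbitrary. A monomial $\prod_\nu y^{(i_\nu)}$ has pole order
$\sum_\nu(p+i_\nu)$. Let $M\ge 2p$ be the largest pole order of a term of $F$,
and let $F_0$ be the sum of the terms of this order. Define $b_0$ by
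$F_0[z^{-p}]=b_0z^{-M}$. We assume throughout that $b_0\ne0$. Then
\[
F[y]=\sum_{j=0}^{M-1}b_j(c)\,Q^{M-j}.
\]
Formula \eqref{psi} gives
\begin{equation}
y=\frac{(-1)^{p-1}}{(p-1)!}\,A(D)Q,\qquad
F[y]=\frac{(-1)^{M-1}b_0}{(M-1)!}\,B(D)Q,
\label{AB}
\end{equation}
where $A$ and $B$ are the monic polynomials (with $c_0=1$)
\begin{gather}
A(k)=\sum_{i=0}^{p-1}\frac{(-1)^i(p-1)!}{(p-1-i)!}\,c_i\,\psi_{p-1-i}(k)
=k^{p-1}+a_1k^{p-2}+\dots+a_{p-1},\label{A}\\
B(k)=\sum_{j=0}^{M-1}\frac{(-1)^j(M-1)!}{(M-1-j)!}\,\frac{b_j}{b_0}\,
\psi_{M-1-j}(k).\label{B}
\end{gather}
The change from $c$ to $a$ is affine and triangular, and it is invertible over
$\Z[1/(p-1)!]$. We use $a=(a_1,\dots,a_{p-1})$ as the unknowns.

By \eqref{AB}, the function $y$ belongs to a standard pair if and only if
\begin{equation}
A\ \text{ divides }\ B,\qquad\text{and then}\quad
L=(-1)^{M-p}\,b_0\,\frac{(p-1)!}{(M-1)!}\,\frac BA .
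\label{div}
\end{equation}
Write the remainder of $B$ on division by $A$ as $\sum_{i=0}^{p-2}R_i(a)k^i$.
The standard pairs are the zeros of the system $R_0=\dots=R_{p-2}=0$. The
words \emph{isolated}, \emph{simple} and \emph{multiplicity} refer to this
system.

Give $k$ the weight $1$, and give $a_i$ and $c_i$ the weight $i$. Then $b_j$
has weight at most $j$, so $B$ has weight at most $M-1$ and $R_i$ has weight
at most $M-1-i$. Let $B^0$ be the part of $B$ of weight exactly $M-1$. It
arises by keeping only $F_0$ in $F$, only $-Q^2$ in \eqref{Ric}, and only
$k^j$ in $\psi_j$. In other words, $B^0$ is defined by \eqref{AB} with $F_0$
in place of $F$ and $1/z$ in place of $Q$. We introduce the condition
\begin{equation}
A\ \text{ divides }\ B^0\quad\text{only if}\quad A=k^{p-1}.
\tag{U}
\end{equation}

\begin{lemma}\label{L1}
The multiplicities of the isolated standard pairs add up to at most
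$\binom{M-1}{p-1}$. If {\rm(U)} holds, then all standard pairs are isolated and
the sum equals $\binom{M-1}{p-1}$.
\end{lemma}

\begin{proof}
Put $a_i=t_i^{\,i}$. The ring $\C[t]$ is free of rank $(p-1)!$ over $\C[a]$,
so this substitution multiplies the total multiplicity of the isolated zeros
by $(p-1)!$. Homogenize $R_i$, as a polynomial in $t$, to degree $M-1-i$. By
B\'ezout's theorem \cite[\S\S\,8.4, 12.3]{F}, the total multiplicity of the
isolated zeros is at most the product $(M-1)!/(M-p)!$ of the degrees. The zeros
at infinity are the nontrivial zeros of the remainder of $B^0$. Under (U)
there are none, so the intersection is finite and the bound is attained.
\end{proof}

A rational number is called $\ell$-integral if the prime $\ell$ does not divide
its denominator.

\begin{lemma}\label{L2}
Let $H(a,k)$ be weighted homogeneous with $\ell$-integral coefficients. Suppose
that over $\overline{\F}_\ell$ the polynomial $A$ divides $H(a,\cdot)$ only for
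$a=0$. Then the same is true over $\C$.
\end{lemma}

\begin{proof}
Suppose there is a solution $a\neq0$ over $\C$. By the Nullstellensatz there is
one over $\overline{\QQ}\subset\overline{\QQ}_\ell$. By homogeneity we may
divide all roots of $A$ by a root of largest $\ell$-adic absolute value. Then
$A$ has integral coefficients and $A(1)=0$. Since $A$ is monic, divisibility is
preserved by reduction. This gives a nonzero solution over
$\overline{\F}_\ell$.
\end{proof}

\section{The complete list of standard equations in the prime case}

\begin{theorem}\label{T1}
Let $\ell=M-1$ be prime, let $F$ have $\ell$-integral coefficients, and let
$b_0\not\equiv0\pmod\ell$. Then there are exactly
\[
\binom{M-1}{p-1}
\]
standard pairs, and all of them are simple and have algebraic coefficients.

Fix an embedding $\overline{\QQ}\subset\overline{\QQ}_\ell$. The roots of $A$
lie in $\Z_\ell$, and their reduction gives a bijection between the standard
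pairs and the subsets $S\subset\F_\ell$ with $p-1$ elements. The solution is a
pulse, $y(+\infty)=0$, if $0\in S$, and a kink, $y(+\infty)\ne0$, otherwise.
\end{theorem}

\begin{proof}
We have $p\le\ell$, so the $b_j$ are polynomials in $a$ with $\ell$-integral
coefficients. Every term of \eqref{B} with $j\ge1$ contains the factor
$M-1=\ell$. Therefore, identically in $a$,
\begin{equation}
B\equiv\psi_\ell\equiv k^\ell-k,\qquad B^0\equiv k^\ell\pmod\ell .
\label{cong}
\end{equation}
Lemma \ref{L2} gives (U). By Lemma \ref{L1} there are finitely many pairs, of
total multiplicity $\binom{\ell}{p-1}$. They are algebraic because the system
is defined over $\QQ$.

Write $A=\prod(k-x_i)$ and consider the system
\begin{equation}
B\bigl(a(x),x_i\bigr)=0,\qquad i=1,\dots,p-1.
\label{roots}
\end{equation}
Modulo $\ell$ it reads $x_i^\ell-x_i=0$, and its Jacobian matrix is $-I$. By
Hensel's lemma, each point of $\F_\ell^{\,p-1}$ lifts to exactly one solution
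in $\Z_\ell^{\,p-1}$. Take a point whose coordinates are the elements of $S$.
The lifted roots are distinct, so $A$ divides $B$. Different sets $S$ give
different polynomials $A$. We have thus found $\binom{\ell}{p-1}$ distinct
pairs. This is the total multiplicity, so there are no others and each is
simple.

Finally, $A(D)Q\to A(0)$ as $z\to+\infty$, so pulses are characterized by
$A(0)=0$. This forces $0\in S$. Conversely, let $0\in S$. Put $x_1=0$ and solve
the equations \eqref{roots} with $i\ge2$ by Hensel's lemma. Whenever $A(0)=0$
we have $F[y]\to0$, that is, $B(0)=0$. So the first equation holds as well, and
by uniqueness this is the pair labelled by $S$.
\end{proof}

Only $F_0$ enters (U). So if $F_0$ satisfies the hypotheses, the count with
multiplicities remains valid for arbitrary complex coefficients of $F-F_0$.

Take, for example, a monic polynomial $f$ of degree $d\ge2$ with integer
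coefficients and without constant or linear term. Traveling waves of
\[
u_t+f(u)_x=\sum_j\lambda_j\,\partial_x^{j+1}u
\qquad\text{and of}\qquad
u_t+f(u)=\sum_j\lambda_j\,\partial_x^{j}u
\]
lead to \eqref{pair} with $F=f(y)$, $M=dp$ and $\deg L=(d-1)p$. These two
families contain the Gardner and Huxley equations. The list has exactly
$\binom{dp-1}{p-1}$ entries whenever $dp-1$ is prime. By Dirichlet's theorem
this happens for infinitely many $p$.

\section{Polynomials in the logistic function as solutions of the generalized
Kuramoto--Sivashinsky equation}

From now on we consider the equation
\begin{equation}
u_t+2\,u\,u_x=\sum_{j=1}^{n}\lambda_j\,\partial_x^{j+1}u,\qquad
\lambda_n\ne0,\quad n\ge2 .
\label{KS}
\end{equation}
For a wave $u=y(z)$, $z=x-\omega t$, which decays at $-\infty$, one integration
gives
\begin{equation}
L(D)\,y=y^2,\qquad L(k)=\omega+\lambda_1k+\dots+\lambda_nk^n .
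\label{KSode}
\end{equation}
Here $p=n$, $M=2n$ and $b_0=1$. Every nonconstant wave that is polynomial in a
logistic function takes the form \eqref{pair} after a Galilean transformation
and scaling.

We substitute into \eqref{AB} the expansion $Q=\sum_{j\ge1}(-1)^{j-1}e^{jz}$,
valid for $\operatorname{Re}z<0$. For positive integers $k$ we obtain
\begin{equation}
B(k)=\kappa\sum_{j=1}^{k-1}A(j)A(k-j),\qquad
\kappa=\frac{(2n-1)!}{(n-1)!^{\,2}} .
\label{conv}
\end{equation}
Taking the terms of top weight gives
\begin{equation}
B^0(k)=\kappa\int_0^kA(t)A(k-t)\,dt .
\label{conv0}
\end{equation}

If $2n-1$ is composite, we use a smaller prime. The next lemma replaces
\eqref{cong}. We denote the elementary symmetric polynomials by $e_m$ and the
roots of $A$ by $x_i$.

\begin{lemma}\label{L3}
Let $2n-1=\ell+2m$, where $m\ge0$ and $\ell>n$ is prime. Put
\[
E(k)=e_m\bigl((k-2x_1)^2,\dots,(k-2x_{n-1})^2\bigr).
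\]
There is a constant $\gamma\in\F_\ell^*$ such that $\gamma E$ is monic of
degree $2m$ and, identically in $a$,
\begin{equation}
B\equiv\gamma\,(k^\ell-k)\,E,\qquad B^0\equiv\gamma\,k^\ell E\pmod\ell .
\label{cong2}
\end{equation}
\end{lemma}

\begin{proof}
The terms of \eqref{B} with $j>2m$ are divisible by $\ell$, and the others are
divisible by $\psi_\ell$. Hence $B\equiv(k^\ell-k)\,C$, where $C$ is monic of
degree $2m$ in $k$ and has degree at most two in $a$.

Let the $a_i$ and $k>0$ be integers. Taylor's formula gives
\[
B(k+\ell)-B(k)\equiv\ell B'(k)\equiv-\ell\,C(k)\pmod{\ell^2}.
\]
The prime $\ell$ divides $\kappa$ exactly once. Computing the same difference
from \eqref{conv} and putting $j=k/2+t$, we get
\[
C(k)\equiv-\frac\kappa\ell\sum_{j\in\F_\ell}A(j)A(k-j)
=-\frac\kappa\ell\sum_{t\in\F_\ell}\ \prod_{i=1}^{n-1}
\Bigl(\bigl(\tfrac k2-x_i\bigr)^2-t^2\Bigr).
\]
The sum $\sum_t t^r$ equals $-1$ if $r$ is a positive multiple of $\ell-1$, and
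vanishes otherwise. The product has degree $\ell-1+2m<2(\ell-1)$ in $t$. So only
its coefficient of $t^{\ell-1}$ contributes, and this coefficient is
$\pm4^{-m}E(k)$.

Thus $C=\gamma E$ at all points $(a,k)$ over $\F_\ell$. Both sides have degree
at most $2<\ell$ in $a$ and at most $2m<\ell$ in $k$, so they coincide as
polynomials. The second congruence follows because $E$ is weighted homogeneous.
\end{proof}

\begin{theorem}\label{T2}
For equation \eqref{KSode}, condition {\rm(U)} holds, and so there are exactly
$\binom{2n-1}{n-1}$ standard pairs counted with multiplicities,
\begin{itemize}
\item[\rm(a)] if $2n-1$ is a prime power;
\item[\rm(b)] if $2n-3$ is prime;
\item[\rm(c)] for a set of $n$ of positive lower density.
\end{itemize}
\end{theorem}

Parts (a) and (b) together cover all $n\le17$.

\begin{proof}
(a) Let $2n-1=\ell^e$. In \eqref{conv0} the monomials $k^i$ and $k^j$ of $A$
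contribute $\kappa\beta_{ij}k^{i+j+1}$, where
\[
\beta_{ij}=\int_0^1t^i(1-t)^jdt=\sum_{r=0}^j\binom jr\frac{(-1)^r}{i+r+1}.
\]
A denominator divisible by $\ell^e$ occurs only for $i=j=r=n-1$. Since
$\kappa=1/\beta_{n-1,n-1}$, we get $B^0\equiv k^{2n-1}\pmod\ell$. Lemma
\ref{L2} applies.

(b) By (a) we may assume that $n>3$ and that $\ell=2n-3$ is different from $7$
and $17$. Lemma \ref{L3} applies with $m=1$ and gives
$\gamma E=k^2-8s_1k+8s_2$, where $s_r=\sum x_i^r$. Suppose that $A$ divides
$k^\ell E$ over $\overline{\F}_\ell$. Then $A$ has at most two nonzero roots,
counted with multiplicity. If there is just one, say $x$, then
$\gamma E(x)=x^2\ne0$, which is impossible. If there are two, then $s_1=8s_1$
and $x_1x_2=8s_2$. This gives $x_2=-x_1$ and $17x_1^2=0$, which is impossible
too. Lemma \ref{L2} applies.

(c) We first show that for each $m\ge1$ there are at most $e^{C_0m}$ primes
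$\ell>2m+1$ for which (U) fails at $n=(\ell+2m+1)/2$. Here $C_0$ is an absolute
constant.

Suppose that $A$ divides $k^\ell E$ over $\overline{\F}_\ell$. Then $A$ has at
most $2m$ nonzero roots, so
\[
A=k^{n-1-2m}G,\qquad
G=\prod_{i=1}^{2m}(k-x_i)=k^{2m}+g_1k^{2m-1}+\dots+g_{2m}.
\]
We have $n-1-2m\equiv-m-\frac12\pmod\ell$. Therefore $2^mm!\,E$ is the reduction
of the polynomial
\[
H_m(g,k)=2^mm!\sum_{r=0}^m\binom{-m-\frac12}{m-r}k^{2m-2r}\,
e_r\bigl((k-2x_1)^2,\dots,(k-2x_{2m})^2\bigr),
\]
which does not depend on $\ell$. It follows that
\begin{equation}
G\ \text{ divides }\ k^{2m}H_m .
\label{univ}
\end{equation}
The numerical factor in the $r$-th term of $H_m$ is an odd multiple of
$2^rm!/(m-r)!$. So $H_m$ has integer coefficients and
$H_m\equiv k^{2m}\pmod2$. By Lemma \ref{L2} for the prime $2$, the only
solution of \eqref{univ} over $\C$ is $g=0$.

Condition \eqref{univ} is the vanishing of the coefficients
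$\rho_1,\dots,\rho_{2m}\in\Z[g]$ of a remainder, where $\rho_i$ has weight
$2m+i$. Their only complex zero is the origin, so they form a regular sequence.
The quotient ring has the Hilbert series
$\prod_{i=1}^{2m}(1-t^{2m+i})/(1-t^i)$, which is a polynomial of degree $4m^2$.
Hence for $4m^2<w\le4m^2+2m$ the monomial multiples of the $\rho_i$ span all
polynomials of weight $w$. For each such $w$ choose a nonzero maximal minor of
the integer matrix of these multiples.

The size of the minor is at most the number of partitions of $w$, which is at
most $\exp(\pi\sqrt{2w/3})=e^{O(m)}$. The absolute values of the coefficients
of $H_m$ add up to at most $(m+1)^{O(m)}$. Each of the $2m+1$ steps of the
division by $G$ multiplies this sum by at most $2m$. So the entries of the
minor are bounded by $(m+1)^{O(m)}$, and the logarithm of its absolute value
is at most $e^{O(m)}$. Consequently at most $e^{C_0m}$ primes divide one of
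the $2m$ minors. For any other prime $\ell$, a power of each $g_i$ lies in the
ideal of the $\rho_i$ over $\F_\ell$. Then $g=0$, and (U) follows from Lemma
\ref{L2}. This proves the claim.

We finish with Romanov's second moment argument \cite{R}. Let $X$ be large and
$J=\lfloor(\log X)/(2C_0)\rfloor$. From the primes in $(X,2X]$ remove those
that are exceptional for some $m\le J$. At most $J\sqrt X$ primes are removed.
Let $r(n)$ be the number of representations $2n-1=\ell+2m$ with a remaining
prime $\ell$ and $1\le m\le J$. Then $\sum r(n)\gg JX/\log X\gg X$.

The upper bound sieve \cite[\S3.4]{MV} shows that the number of primes
$\ell\le2X$ with $\ell+2h$ prime is
$O\bigl(hX/(\varphi(h)\log^2X)\bigr)$, uniformly in $h\ge1$. Since
$\sum_{h\le J}h/\varphi(h)\ll J$, we obtain
\[
\sum r(n)^2\ll\frac{JX}{\log X}+\frac{J^2X}{\log^2X}\ll X .
\]
By the Cauchy--Schwarz inequality, $r(n)>0$ for $\gg X$ integers $n\le2X$.
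Condition (U) holds for all of them.
\end{proof}

\section{The number of solutions of the generalized Kuramoto--Sivashinsky
equation for all orders}

Let $N_n$ be the number of distinct isolated standard pairs for \eqref{KSode}.

\begin{theorem}\label{T3}
There is a constant $C_1$ such that for all sufficiently large $n$
\[
4^{\,n-C_1n^{0.525}}\le N_n\le\binom{2n-1}{n-1}.
\]
In particular, $N_n^{1/n}\to4$. The lower bound also holds for the number of
simple pairs.
\end{theorem}

\begin{proof}
The upper bound is Lemma \ref{L1}. For the lower bound, let $\ell$ be the
largest prime not exceeding $2n-7$, and write $2n-1=\ell+2m$. For large $x$ the
interval $[x-x^{0.525},x]$ contains a prime \cite{BHP}. So $m\ge3$,
$m=O(n^{0.525})$ and $\ell\sim2n$.

\emph{Step 1: lifting.} Call a set $S=\{x_1,\dots,x_{n-1}\}$ of $n-1$ elements
of $\F_\ell$ \emph{good} if $E(x_i)\ne0$ for all $i$. By \eqref{cong2}, every
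such set solves \eqref{roots} modulo $\ell$, and the Jacobian matrix there is
diagonal with entries $-\gamma E(x_i)$. So a good set lifts to a nondegenerate
solution of \eqref{roots} over $\Z_\ell$.

The lifted roots are distinct. Hence the map $x\mapsto a$ has nonzero Jacobian,
and the left sides of \eqref{roots} are obtained from the $R_i$ by an invertible
Vandermonde matrix. Thus each good set gives a simple zero of the $R_i$, and
different sets give different zeros. Simple zeros are algebraic, so their
number is the same over $\overline{\QQ}_\ell$ and over $\C$.

Draw $x_1,\dots,x_{n-1}$ from $\F_\ell$ at random without replacement. We shall
prove that
\begin{equation}
\Pr\bigl(E(x_1)=0\bigr)\le\frac{1+o(1)}{\ell}.
\label{prob}
\end{equation}
By symmetry and the union bound, the number of good sets is then at least
\[
\Bigl(\frac12-o(1)\Bigr)\binom{\ell}{(\ell-1)/2+m}
=2^{\ell-O(m+\log\ell)}=4^{\,n-O(n^{0.525})},
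\]
which proves the theorem.

\emph{Step 2: reduction to a plane curve.} Let $\alpha,\beta,\eta$ be the values
of $e_{m-2},e_{m-1},e_m$ on the numbers $(x_1-2x_i)^2$, $1\le i\le n-3$. Put
$u=x_1-2x_{n-2}$ and $v=x_1-2x_{n-1}$. Then
\begin{equation}
E(x_1)=(\alpha u^2+\beta)\,v^2+(\beta u^2+\eta).
\label{curve}
\end{equation}
Let $\Gamma\subset\F_\ell^2$ be the set of pairs $(x_{n-2},x_{n-1})$ at which
\eqref{curve} vanishes. It depends only on $(x_1,\alpha,\beta,\eta)$. Given the
first $n-3$ draws, the last two form a uniformly distributed pair of distinct
elements of
\[
\Omega=\F_\ell\setminus\{x_1,\dots,x_{n-3}\},\qquad|\Omega|\sim\ell/2 .
\]
Put $\Delta=\beta\eta\,(\beta^2-\alpha\eta)$.

\emph{Step 3: degenerate curves.} Given the earlier draws, a draw takes any
prescribed value with probability at most $\varepsilon=1/(\ell-n)$. Any sequence
of $N$ draws with this property satisfies the following form of the
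Schwartz--Zippel bound. If $V\subset\overline{\F}_\ell^{\,N}$ is a variety of
pure codimension $c$, then
\begin{equation}
\Pr(x\in V)\le\varepsilon^c\deg V .
\label{SZ}
\end{equation}
To see this, we may assume that $V$ is irreducible. We condition on $x_1$ and
use induction on $N$. If $x_1$ is constant on $V$, it takes that value with
probability at most $\varepsilon$, and $V$ has codimension $c-1$ in the
corresponding hyperplane. Otherwise every nonempty section $x_1=\text{const}$
has pure codimension $c$ in its hyperplane and degree at most $\deg V$. In both
cases \eqref{SZ} follows.

The map that sends $(x_1,\dots,x_{n-3})$ to the elementary symmetric functions
of the $(x_1-2x_i)^2$ is finite and surjective. So $\Delta$ is a nonzero
polynomial of degree at most $8m$, and the variety $\alpha=\beta=\eta=0$ has
pure codimension three and degree at most $(2m)^3$. By \eqref{SZ},
\[
\Pr(\Delta=0)=O(m/n)=o(1),\qquad
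\Pr(\alpha=\beta=\eta=0)=O(m^3/n^3)=o(1/\ell).
\]
If $(\alpha,\beta,\eta)\ne0$, then $|\Gamma|\le4\ell$, and the conditional
probability of $E(x_1)=0$ is $O(1/\ell)$. Therefore the case $\Delta=0$
contributes $o(1/\ell)$ to \eqref{prob}.

\emph{Step 4: nondegenerate curves.} Let $\Delta\ne0$. The two brackets in
\eqref{curve} have no common zero, and the second one has two simple zeros over
$\overline{\F}_\ell$. So for each $u$ there are at most
\[
1+\chi\bigl(-(\alpha u^2+\beta)(\beta u^2+\eta)\bigr)
\]
values of $v$, where $\chi$ is the quadratic character. The argument of $\chi$
has degree at most four and is not a constant times a square. Weil's estimate
\cite[Theorem 5.41]{LN} gives $|\Gamma|\le\ell+3\sqrt\ell$. Since \eqref{curve}
is symmetric in $u$ and $v$, every horizontal or vertical line contains at most
two points of $\Gamma$.

There are at most $\ell^4$ such curves. Fix one of them, and let $Z$ be the
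number of its points that have distinct coordinates, both lying in $\Omega$.
The set $\Omega$ is a uniformly random subset of its size, so
$\mathbb EZ\le(\frac14+o(1))\,\ell$. Exchanging one element of $\Omega$ changes
$Z$ by at most $4$. Hence the martingale obtained by revealing the draws one at
a time has increments bounded by $4$, and Azuma's inequality gives
\[
\Pr\bigl(Z>\mathbb EZ+\ell^{2/3}\bigr)\le\exp\bigl(-\ell^{4/3}/(32n)\bigr)
=o(\ell^{-5}).
\]
So outside an event of probability $o(1/\ell)$ we have
$Z\le(\frac14+o(1))\,\ell$ for all these curves at once. This includes the curve
that actually occurs. The conditional probability of $E(x_1)=0$ is then
\[
\frac{Z}{|\Omega|\,(|\Omega|-1)}\le\frac{1+o(1)}{\ell}.
\]
Together with Step 3 this proves \eqref{prob}.
\end{proof}

\section{Meromorphic solutions of the generalized Kuramoto--Sivashinsky
equation}

For odd $n$ it is not necessary to assume the form of the solution. A general
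traveling wave of \eqref{KS} satisfies
\begin{equation}
L(D)\,w=w^2+K,\qquad \deg L=n,
\label{mero}
\end{equation}
where $K$ is a constant of integration. The changes
$w\mapsto\lambda w(\nu z+z_0)+\mu$ with $\lambda\nu\ne0$ preserve this family of
equations. We call solutions related by such a change equivalent.

\begin{theorem}\label{T4}
Let $n\ge3$ be odd and let $2n-1$ be prime. The nonconstant meromorphic
solutions of all equations \eqref{mero} are the following.
\begin{itemize}
\item[\rm(a)] Rational solutions. All of them are equivalent to $z^{-n}$.
\item[\rm(b)] Simply periodic solutions. They are equivalent to polynomials in
$Q$, and the number of their equivalence classes is
\[
\frac12\left[\binom{2n-1}{n-1}+\binom{n-1}{(n-1)/2}\right].
\]
\item[\rm(c)] Elliptic solutions. Each has a translate of its period lattice as
its set of poles. For every lattice there are $\binom{2n-2}{n-2}$ solutions with
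this set of poles, counted with multiplicities and up to
$w\mapsto\lambda w+\mu$.
\end{itemize}
\end{theorem}

\begin{proof}
A pole of a solution has order $n$, and its leading coefficient is determined
by the equation. In the recurrence for the Laurent series, the coefficient of
$z^{r-n}$ is multiplied by
\[
\lambda_n\Bigl(\,\prod_{i=n}^{2n-1}(r-i)+2\,\frac{(2n-1)!}{(n-1)!}\Bigr).
\]
The product is nonnegative for integers $r\ge n$, and it is smaller in modulus
than $(2n-1)!/(n-1)!$ for $1\le r<n$. So the factor never vanishes, and the
series is unique.

We use \cite[Theorem 2]{E}. It states that if an autonomous algebraic equation
has one monomial of top degree and one formal Laurent solution with a pole at
zero, then every meromorphic solution is of one of three kinds: rational with at
most one finite pole, rational in some $e^{\nu z}$ with at most one pole in
$\C^*$, or elliptic with one pole per period parallelogram. In our case there is
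no pole at $z=\infty$ for the first kind, and none at $e^{\nu z}=0,\infty$ for
the second, because $w^2$ would dominate all other terms there.

A nonconstant solution of the first kind is therefore equivalent to a multiple
of $A(D)z^{-1}$ that solves \eqref{KSode}. Then $A$ divides $B^0$, and (U)
gives (a).

A nonconstant solution of the second kind is equivalent to the function $y$ of a
standard pair. An equivalence between two such functions preserves the set
$\pi i+2\pi i\Z$ of poles, so $\nu=\pm1$ and $z_0$ is a period. Since
$Q(-z)=1-Q(z)$, the reflection replaces $A(k)$ by $A(-k)$, and so it replaces
the label $S$ of Theorem \ref{T1} by $-S$. Exactly $\binom{n-1}{(n-1)/2}$ labels
satisfy $S=-S$. This gives (b).

Up to equivalence, a solution of the third kind is $w=\tilde A(D)\wp$, where
$\tilde A$ is monic of degree $n-2$. We have
$w^2=\tilde B(D)\wp+\text{const}$ with $\deg\tilde B=2n-2$. The functions
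$1,\wp,\wp',\dots$ are linearly independent, so $w$ solves an equation
\eqref{mero} if and only if $\tilde A$ divides $\tilde B$. Multiplicities are
defined by the remainder, as before. The polynomial $\tilde B$ is weighted
homogeneous if the invariants of $\wp$ are given the weights $4$ and $6$. So
for a fixed lattice its part of top weight is obtained by replacing $\wp$ with
$z^{-2}$. This part is a nonzero multiple of $B^0/k$ for $A=k\tilde A$. Condition
(U) and the proof of Lemma \ref{L1} now give (c).
\end{proof}

For $n=3,7,9$ the number in (b) equals $6$, $868$ and $12190$.

\section{Polynomials in the logistic function as solutions of the
Kuramoto--Sivashinsky equation}

As an illustration we recover the known case $n=3$. Let $A=k^2+ak+b$. Formula
\eqref{conv} gives
\[
B=(k^3-k)\,T+30\,b\,(k-1)\,A,\qquad T=k^2+5ak+5a^2-10b+1 .
\]
Three solutions of \eqref{div} are the quadratic divisors of $k^3-k$. The
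equation $A=T$ gives $A=k^2+1/11$. If $A=(k-\epsilon)(k-x)$ with
$\epsilon\in\{0,\pm1\}$, then $T(x)=x^2-5\epsilon x+5\epsilon^2+1$, and the zeros
of this expression give six more solutions. The total is $\binom53=10$, so by
Theorem \ref{T1} the list is complete. Up to reflection, and with the embedding
chosen so that $i\equiv2\pmod5$, it reads as follows.
\[
\begin{array}{c|c|l}
S\subset\F_5 & A & \multicolumn{1}{c}{-60\,L=B/A}\\ \hline
\{0,1\} & k(k-1) & k^3-4k^2+k+6\\
\{0,2\} & k(k-i) & k^3-4ik^2-k+4i\\
\{1,2\} & (k-1)(k-2) & k^3-12k^2+47k-60\\
\{1,3\} & (k-1)(k-3) & k^3-16k^2+73k-90\\
\{1,4\} & k^2-1 & k^3-19k+30\\
\{2,3\} & k^2+\frac1{11} & k^3+\frac{19}{11}k-\frac{30}{11}
\end{array}
\]
The solutions are $y=\frac12A(D)Q$. The ratio
$\lambda_2^2/(\lambda_1\lambda_3)$ takes the values $16$, $16$, $144/47$,
$256/73$, $0$, $0$, in agreement with \cite[Table 2]{CMNW}.

\section{Conclusion}

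The list of standard equations of \cite{KC} is the case $p=1$ of a divisibility
problem for polynomials in one variable. In the prime case this problem has
exactly $\binom{M-1}{p-1}$ solutions, and each can be computed by Hensel lifting
from a subset of a finite field. For quadratic nonlinearity the same formula
holds with multiplicities for a positive proportion of orders, and the number of
isolated solutions has exponential growth rate $4$ along all orders.

Two questions remain open. We have not proved (U) for every $n$. By
\eqref{conv0}, this is the statement that a polynomial $A$ which divides
$\int_0^kA(t)A(k-t)\,dt$ must be a monomial. It would give the count
$\binom{2n-1}{n-1}$, with multiplicities, in every order. Also, our enumeration
is over the complex numbers and does not determine how many of the waves are
real.

\end{document}
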